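\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of the link criterion]{A short proof of the link criterion for Lipschitz normal embeddings of definable germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes and Sampaio showed that the Lipschitz normal embedding of a subanalytic germ can be read off from its links. Nguyen extended this to all o-minimal structures on the real field and all definable radius functions. We give a short proof of Nguyen's theorem in full generality. The main step applies Hardt's topological triviality theorem to a horn-shaped neighbourhood of a single arc. The proof needs no Lipschitz cells, pancake metrics, stratified vector fields or bi-Lipschitz changes of coordinates.
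\end{abstract}

\maketitle

\section{Introduction}

A set $Y\subset\R^n$ carries the \emph{outer metric} $\|x-y\|$ and the \emph{inner metric} $d_Y(x,y)$, which is the infimum of the lengths of the paths in $Y$ from $x$ to $y$ (with $\inf\emptyset=+\infty$). If
$$d_Y(x,y)\le C\|x-y\|\qquad\text{for all }x,y\in Y,$$
then $Y$ is said to be \emph{Lipschitz normally embedded}, abbreviated \emph{LNE}, or \emph{$C$-LNE} when the constant matters. A germ $(X,0)$, where $0\in\overline X$, is LNE if $X\cap U$ is LNE for some neighbourhood $U$ of the origin.

This terminology goes back to Birbrair and Mostowski \cite{BMo}; see \cite{FP} for a survey. Mendes and Sampaio found that the property can be tested on small spheres.

\begin{thm}[\cite{MS}]\label{thm_MS}
A closed subanalytic germ $(X,0)$ with $(X\setminus\{0\},0)$ connected is LNE if and only if, for some $C$, the sets $X\cap\{\|x\|=r\}$ are $C$-LNE for all small $r>0$.
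\end{thm}

Spheres can be replaced by more general level sets. A \emph{radius function} on $(X,0)$ is a function germ $\rho$ that is Lipschitz for the outer metric and satisfies $\rho(x)\sim\|x\|$. The corresponding \emph{$r$-link} is $L_{\rho,r}(X):=X\cap\rho^{-1}(r)$. The germ is \emph{LLNE with respect to $\rho$} if, for some $C$, the $r$-link is $C$-LNE for all small $r>0$.

The proof of Theorem \ref{thm_MS} combines the arc criterion of Birbrair and Mendes \cite{BMe}, a decomposition into L-regular cells, and a theorem of Valette on the bi-Lipschitz type of the link. Nguyen \cite{N} generalized the theorem to arbitrary o-minimal structures and radius functions. He straightens $\rho$ by a bi-Lipschitz homeomorphism, cuts the germ into Lipschitz cells, and integrates a vector field on a Whitney stratification.

Later, Sampaio \cite{S1} recovered the criterion while proving that a connected link has the same inner metric as the germ, up to a uniform constant. His is the simplest earlier approach that we know. It rests on the Kurdyka--Parusi\'nski decomposition of a definable family into uniformly LNE pieces \cite{KP}, and on the associated pancake metrics \cite{KO}. To pass from the links back to the germ, he proves an arc criterion by means of a normal embedding theorem and Nguyen's straightening of $\rho$.

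The purpose of this note is to prove Nguyen's theorem without any of these constructions.

\begin{thm}[Main Theorem; Nguyen \cite{N}]\label{thm_main}
Let $\rho$ be a definable radius function on a connected definable germ $(X,0)$ in $\R^n$, and let $X_i$, $i\in I$, be the connected components of $(X\setminus\{0\},0)$. Consider the following separation condition: for some $c>0$,
\begin{equation}\label{eq_S}
\dist\big(L_{\rho,r}(X_j),L_{\rho,r}(X_k)\big)\ge cr\quad\text{for all }j\ne k\text{ and all small }r>0.\tag{S}
\end{equation}
The following are equivalent:
\begin{itemize}
\item[(i)] $(X,0)$ is LNE;
\item[(ii)] \eqref{eq_S} holds and each $(X_i,0)$ is LNE;
\item[(iii)] \eqref{eq_S} holds and each $(X_i,0)$ is LLNE with respect to $\rho$.
\end{itemize}
\end{thm}

The set $X$ need not be closed and need not contain the origin. When there is only one component, \eqref{eq_S} is empty and the theorem reads as follows.

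\begin{cor}
If $(X\setminus\{0\},0)$ is connected, then $(X,0)$ is LNE exactly when it is LLNE with respect to $\rho$.
\end{cor}

Beyond the basic properties of definable sets, we use only Hardt's triviality theorem. This is the purely topological result which ensures that the link has a well-defined topological type.

Several ingredients have precedents. The length estimate in Lemma \ref{lem_delta} is a form of the classical bound on geodesic diameters in a family (see Teissier \cite{T} and \cite[Corollary 1.3]{KP}); we prove it here. Testing the LNE property on pairs of arcs, and sliding a point along an arc to the level of another point, are familiar from \cite{BMe,CGM,MS,S1}. Horn neighbourhoods of arcs are also a standard device. The step that we have not found elsewhere is Lemma \ref{lem_horn}, where the topological triviality of a horn takes the place of the metric decompositions. In Section \ref{sec_app} we show that the same lemmas give Sampaio's comparison of inner metrics at the origin, and the equivalence of the inner and diameter distances.

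An o-minimal structure on $(\R,+,\cdot)$ is fixed throughout, and ``definable'' refers to it. We use the following facts from \cite{C,D}.
\begin{itemize}
\item \emph{Monotonicity.} Off a finite set, a definable function of one variable is $C^1$ and is locally constant or locally strictly monotone.
\item \emph{Definable Choice.} A definable family of nonempty sets has a definable section.
\item \emph{Uniform Finiteness.} In a definable family of finite sets, the cardinalities are bounded.
\item A definable set has finitely many connected components. They are definable, and any two points of one component are joined by a definable path in it.
\end{itemize}
We write $B(x,s)$ for the open ball with centre $x$ and radius $s$. The relation $f\lesssim g$ means that $f\le Cg$ for a constant $C$, which never depends on $r$, and $f\sim g$ means that $f\lesssim g\lesssim f$. We write $f\ll g$ if $f(r)/g(r)\to0$ as $r\to0$. A function with values in $[0,+\infty]$ is called definable if its restriction to the set where it is finite is definable.

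\section{Proof of the main theorem}\label{sec_proof}

The idea is as follows. Suppose that no path in the $r$-link joins $p(r)$ to $q(r)$ while staying within distance $w(r)$ of $p(r)$. As $r$ varies, the $w(r)$-balls about $p(r)$ in the links sweep out a horn $H$. Topologically $H$ is a product, so no path in $H$ joins the two points either. But $H$ contains a ball of $X$ about $p(r)$ whose radius is comparable to $w(r)$. Hence the two points are far apart in the inner metric of $X$. To use this, we first show that inner distances can be measured by the radii of balls instead of by lengths.

We begin by recalling Hardt's theorem.

\begin{thm}[{\cite[Chapter 9, (1.7)]{D}, \cite[Theorem 5.22]{C}}]\label{thm_Hardt}
Let $f:A\to T$ be a continuous definable map, and let $A_1,\dots,A_k$ be definable subsets of $A$. Then $T$ has a finite partition into definable sets $T'$ with the following property. There are a definable set $F$, definable subsets $F_1,\dots,F_k$ of $F$, and a definable homeomorphism $h:T'\times F\to f^{-1}(T')$, such that $f(h(\tau,u))=\tau$ and $h(T'\times F_l)=A_l\cap f^{-1}(T')$ for every $l$.
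\end{thm}

In particular, if $T=(0,\varepsilon)$, then $f$ is trivial over some smaller interval $(0,\varepsilon')$.

\begin{defn}
For $Y\subset\R^n$ and $x,y\in Y$, put
$$\delta_Y(x,y):=\inf\{s>0:\ \text{some path in }Y\cap B(x,s)\text{ joins }x\text{ to }y\}\in[0,+\infty].$$
\end{defn}

A path of length less than $s$ that starts at $x$ stays in $B(x,s)$. Hence
\begin{equation}\label{eq_trivial}
\|x-y\|\le\delta_Y(x,y)\le d_Y(x,y).
\end{equation}

\begin{lem}\label{lem_delta}
Let $(Y_t)$ be a definable family of subsets of $\R^n$. Then $\delta_{Y_t}(x,y)$ is a definable function of $(t,x,y)$, and there is a constant $N$ such that $d_{Y_t}\le N\delta_{Y_t}$ for all $t$.
\end{lem}

\begin{proof}
Let $T$ be the set of tuples $\tau=(t,x,y,s)$ with $x,y\in Y_t$ and $s>\|x-y\|$, and put $Z_\tau:=Y_t\cap B(x,s)$. Apply Theorem \ref{thm_Hardt} to the projection $\{(\tau,z):z\in Z_\tau\}\to T$ and the two subsets $\{z=x\}$ and $\{z=y\}$. Over each piece $T'$ we get a definable family of homeomorphisms $h_\tau:F\to Z_\tau$ that send two fixed points $u,v\in F$ to $x,y$. Thus the set of $\tau$ for which a path in $Z_\tau$ joins $x$ to $y$ is a union of pieces. It is therefore definable, and so is $\delta_{Y_t}(x,y)$.

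For each piece $T'$ in this union, fix one definable path $\gamma:[0,1]\to F$ from $u$ to $v$. The paths $h_\tau\circ\gamma$, $\tau\in T'$, form a definable family. Consider the points of $(0,1)$ at which some coordinate of $h_\tau\circ\gamma$ is neither locally constant nor locally strictly monotone. By Monotonicity and Uniform Finiteness there are fewer than $m$ of them, with $m$ independent of $\tau$ and of the piece. They cut $[0,1]$ into at most $m$ intervals on which all coordinates are monotone. Since the path lies in $B(x,s)$, its length is at most $2nms$. Taking the infimum over $s$ gives the inequality with $N=2nm$.
\end{proof}

\begin{lem}\label{lem_select}
Let $(Y_r)_{0<r<r_0}$ be a definable family of subsets of $\R^n$. Suppose there is no $C$ such that $Y_r$ is $C$-LNE for all small $r$. Then there are distinct points $p(r),q(r)\in Y_r$, given by definable maps for small $r$, such that
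$$\|p(r)-q(r)\|\ll\delta_{Y_r}(p(r),q(r)).$$
\end{lem}

\begin{proof}
Let $\lambda(r)\in[0,+\infty]$ be the supremum of $\delta_{Y_r}(x,y)/\|x-y\|$ over distinct $x,y\in Y_r$. By Lemma \ref{lem_delta}, $\lambda$ is definable and is unbounded on every interval $(0,\varepsilon)$. By Monotonicity, $\lambda(r)\to+\infty$ as $r\to0$. Use Definable Choice to pick a pair whose ratio exceeds $\min\{\lambda(r)/2,\,1/r\}$.
\end{proof}

\begin{lem}\label{lem_Lip}
If $f:[0,\varepsilon)\to\R^k$ is definable and $\|f(r)\|\lesssim r$, then $f$ is Lipschitz on some interval $[0,\varepsilon')$.
\end{lem}

\begin{proof}
We may take $k=1$. By Monotonicity, for small $r>0$ the function $f$ is $C^1$ and $f'$ is monotone, so $f'$ has a limit in $[-\infty,+\infty]$ at $0$. By the Mean Value Theorem, $f(r)/r$ has the same limit. This limit is therefore finite, and $f'$ is bounded near $0$.
\end{proof}

We now fix a representative of the germ in Theorem \ref{thm_main}. Choose $X$ and $K\ge1$ so that $\rho$ is $K$-Lipschitz on $X$ and
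$$\|x\|/K\le\rho(x)\le K\|x\|\qquad\text{for }x\in X.$$
By Theorem \ref{thm_Hardt}, after replacing $X$ by $X\cap\{\rho<r_0\}$ for a small $r_0$, the map $\rho:X\setminus\{0\}\to(0,r_0)$ is trivial. The $X_i$ are then the components of $X\setminus\{0\}$. We abbreviate $L_{\rho,r}(X)$ to $X(r)$ and $L_{\rho,r}(X_i)$ to $X_i(r)$. By triviality, the sets $X_i(r)$ are the path components of $X(r)$. Since the germ is connected, $0\in X$ whenever $I$ has more than one element.

The next lemma is the heart of the proof.

\begin{lem}\label{lem_horn}
Let $i\in I$, and let $p(r),q(r)$ be distinct points of $X_i(r)$, given by definable maps for small $r>0$. Then, for small $r$,
$$\delta_{X(r)}(p(r),q(r))\lesssim\delta_X(p(r),q(r)).$$
\end{lem}

\begin{proof}
The function $w(r):=\frac12\,\delta_{X(r)}(p(r),q(r))$ is definable and positive. The set $X_i(r)$ is path connected and has diameter at most $2Kr$, so $w(r)\le Kr$. Also $\|p(r)\|\le Kr$. By Lemma \ref{lem_Lip}, both $p$ and $w$ are Lipschitz on some interval $(0,\varepsilon)$. Since $\rho$ is Lipschitz, the function
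$$g(x):=w(\rho(x))-\|x-p(\rho(x))\|$$
is $M$-Lipschitz on $X\cap\{0<\rho<\varepsilon\}$ for some $M>0$. Define the horn
$$H:=\{x\in X:\ 0<\rho(x)<\varepsilon,\ g(x)>0\}.$$
Its slice at level $r$ is $H(r)=X(r)\cap B(p(r),w(r))$.

By Theorem \ref{thm_Hardt}, after decreasing $\varepsilon$, the map $\rho:H\to(0,\varepsilon)$ is trivial. So $H$ retracts continuously onto each $H(r)$. A path in $H$ from $p(r)$ to $q(r)$ would retract to a path in $H(r)$ with the same endpoints. This is impossible, because $w(r)<\delta_{X(r)}(p(r),q(r))$. Hence \emph{no path in $H$ joins $p(r)$ to $q(r)$.}

Put $\eta:=\min\{1/M,\,1/K^2\}$. Let $0<r<\varepsilon/2$ and $x\in X\cap B(p(r),\eta w(r))$. Then $|\rho(x)-r|<K\eta w(r)\le r$, so $0<\rho(x)<\varepsilon$. Since $g(p(r))=w(r)$, we also have $g(x)>w(r)-M\eta w(r)\ge0$. Thus
$$X\cap B(p(r),\eta w(r))\subset H.$$
No path in this set joins $p(r)$ to $q(r)$, and so $\delta_X(p(r),q(r))\ge\eta w(r)$.
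\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) $\Rightarrow$ (iii). A short path that starts near the origin stays near the origin. So, whichever representative is LNE, (i) gives
\begin{equation}\label{eq_LNE}
d_X(x,y)\lesssim\|x-y\|\qquad\text{for }x,y\in X\text{ near }0.
\end{equation}
Let $x\in X_j(r)$ and $y\in X_k(r)$ with $j\ne k$. Every path in $X$ from $x$ to $y$ passes through $0$. Hence $2r/K\le d_X(x,y)\lesssim\|x-y\|$, which is \eqref{eq_S}.

Suppose that some $X_i$ is not LLNE with respect to $\rho$. Apply Lemma \ref{lem_select} to $Y_r=X_i(r)$, and write $p=p(r)$, $q=q(r)$. By Lemma \ref{lem_horn}, \eqref{eq_trivial} and \eqref{eq_LNE},
$$\|p-q\|\ll\delta_{X_i(r)}(p,q)=\delta_{X(r)}(p,q)\lesssim\delta_X(p,q)\le d_X(p,q)\lesssim\|p-q\|.$$
This is a contradiction.

\medskip
(iii) $\Rightarrow$ (i). We show that the sets $Y_r:=X\cap\{\rho<r\}$ are $C$-LNE for some $C$ and all small $r$. Suppose not, and take $p,q$ from Lemma \ref{lem_select}. In view of \eqref{eq_trivial}, we reach a contradiction once we prove that
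\begin{equation}\label{eq_goal}
d_{Y_r}(p(r),q(r))\lesssim\|p(r)-q(r)\|\qquad\text{for small }r.
\end{equation}

Put $a:=\rho\circ p$ and $b:=\rho\circ q$. These functions take values in $[0,r)$ at $r$. By Monotonicity, each is either identically zero near $0$, or continuous and strictly increasing there. If $a$ is not zero, put $\alpha:=p\circ a^{-1}$, and if $b$ is not zero, put $\beta:=q\circ b^{-1}$. They cannot both be zero, since $p(r)\ne q(r)$; if one of them is, take $\alpha=\beta$. Set $\alpha(0)=\beta(0)=0$. In all cases
$$p(r)=\alpha(a(r)),\qquad q(r)=\beta(b(r)),\qquad \alpha(s),\beta(s)\in X(s)\ \text{ for small }s>0.$$
By Lemma \ref{lem_Lip}, $\alpha$ and $\beta$ are $M$-Lipschitz on some interval $[0,\varepsilon)$.

Fix a small $r<\varepsilon$ and drop it from the notation for $p,q,a,b$. Slide $p=\alpha(a)$ along $\alpha$ to the point $p':=\alpha(b)$. This path lies in $Y_r$, so
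$$d_{Y_r}(p,p')\le M|a-b|\le MK\|p-q\|,\qquad\text{and hence}\qquad\|p'-q\|\le(1+MK)\|p-q\|.$$
To get \eqref{eq_goal}, it remains to check that $d_{Y_r}(p',q)\lesssim\|p'-q\|$. We may assume $p'\ne q$, so that $b>0$ and both points lie in $X(b)\subset Y_r$. If they lie in the same $X_i(b)$, the inequality holds because $X_i$ is LLNE. Otherwise $0\in X$, and we go from $p'$ to $0$ along $\alpha$ and then to $q$ along $\beta$. This path lies in $Y_r$, and by \eqref{eq_S} its length is at most $2Mb\le(2M/c)\|p'-q\|$.

\medskip
(ii) $\Leftrightarrow$ (iii). Each $(X_i,0)$ is itself a connected definable germ, with a single component away from the origin and with radius function $\rho|_{X_i}$. The equivalence (i) $\Leftrightarrow$ (iii), applied to this germ, says that it is LNE if and only if it is LLNE with respect to $\rho$.
\end{proof}

\begin{rem}
Nothing is assumed about the order of vanishing of the width $w$ in Lemma \ref{lem_horn}, and only the continuity of the trivialization of $H$ is used. This is why the argument needs no polynomial boundedness. The proof also shows that, for an LNE germ, the representatives $X\cap\{\rho<r\}$ are LNE with a common constant for small $r$. For closed sets, results of this kind appear in \cite{CGM}.
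\end{rem}

\section{Applications}\label{sec_app}

We record two further consequences of the lemmas; neither is needed above. The first is the local case of the main theorem of \cite{S1}. We keep the representative $X$ fixed in Section \ref{sec_proof}.

\begin{cor}[Sampaio \cite{S1}]
If $X\setminus\{0\}$ is connected, there is a constant $C$ such that
$$d_X(x,y)\le d_{X(r)}(x,y)\le C\,d_X(x,y)$$
for all small $r>0$ and all $x,y\in X(r)$.
\end{cor}

\begin{proof}
The first inequality holds because $X(r)\subset X$. For the second, let $\lambda(r)$ be the supremum of $\delta_{X(r)}(x,y)/\delta_X(x,y)$ over distinct $x,y\in X(r)$. This function is definable by Lemma \ref{lem_delta}. If it were unbounded near $0$, then Monotonicity and Definable Choice would give, as in Lemma \ref{lem_select}, definable maps $p,q$ along which the ratio tends to $+\infty$. Lemma \ref{lem_horn} excludes this. Therefore $d_{X(r)}\le N\delta_{X(r)}\lesssim\delta_X\le d_X$ on $X(r)$.
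\end{proof}

The second concerns the \emph{diameter distance} $d_{Y,\mathrm{diam}}(x,y)$, the infimum of the diameters of the paths in $Y$ from $x$ to $y$. Sampaio asked in \cite[Problem 2]{S2} whether it is equivalent to the inner metric when $Y$ is definable. The answer is yes. It can also be deduced from the known bound on geodesic diameters \cite[Corollary 1.3]{KP}, and we claim no priority for it.

\begin{cor}
For every connected definable set $Y\subset\R^n$, we have $d_{Y,\mathrm{diam}}\sim d_Y$.
\end{cor}

\begin{proof}
A path of diameter less than $s$ that starts at $x$ stays in $B(x,s)$, and the diameter of a path is at most its length. Together with Lemma \ref{lem_delta}, this gives $\delta_Y\le d_{Y,\mathrm{diam}}\le d_Y\le N\delta_Y$.
\end{proof}

\end{document}
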